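\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{How Small Can a Complete Cap in $\F_3^n$ Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caps, or sets with no three collinear points, are basic objects of finite geometry, additive combinatorics, and coding theory. A cap is complete if no point can be added to it. This paper concerns the minimum size of a complete cap in $\F_3^n$. Counting secants gives the lower bound $(\sqrt2-o(1))3^{n/2}$. Grace and Voloch, answering a question of Csajb\'ok and Nagy, showed that $3^{n/2}$ is the correct order of magnitude; their construction has leading constant $2$ in the most favourable dimensions. We prove that the minimum is $(\sqrt2+o(1))3^{n/2}$. More generally, for every $\alpha\ge\sqrt2$ there are complete caps of size $(\alpha+o(1))3^{n/2}$ as $n\to\infty$ through all integers. The proof constructs a weighted family of affine subspaces whose pairwise sums cover the space with little overlap, and then replaces the subspaces by graphs of anisotropic quadratic maps with almost the same pairwise sums.
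\end{abstract}

\section{Introduction}

Three distinct points of the affine space $\F_3^n=\mathrm{AG}(n,3)$ are collinear exactly when their sum is zero. A set $A\subseteq\F_3^n$ containing no such triple is a \emph{cap}, or \emph{cap set}, and a cap is \emph{complete} if it is maximal under inclusion. The largest size of a complete cap is the subject of the cap set problem \cite{EG}. At the other extreme, put
\[
s(n)=\min\{|A|:\ A\text{ is a complete cap in }\F_3^n\}.
\]
The third point on the secant through $a,b\in A$ is $-a-b$, and $-a-a=a$. Hence a cap $A$ is complete if and only if $A+A=\F_3^n$. It follows that $\binom{s(n)+1}{2}\ge3^n$, so
\begin{equation}\label{eq:counting}
s(n)\ge\sqrt2\cdot3^{n/2}-\tfrac12 .
\end{equation}

The same count bounds the size of a complete cap in any finite affine or projective space, and the search for caps close to this bound goes back to Segre \cite{Segre}. In even characteristic, families of the optimal order of magnitude were found by Gabidulin, Davydov and Tombak \cite{GDT} and by Pambianco and Storme \cite{PS}. Odd characteristic presents an additional difficulty, because every coset of a nonzero additive subgroup contains three collinear points. Cossidente et al.~\cite{CCMP} obtained the optimal order in $\mathrm{PG}(4k+1,q)$ for every $q>2$.

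For $\F_3^n$, Csajb\'ok and Nagy \cite{CN} asked whether Eq.~\eqref{eq:counting} gives the order of magnitude of $s(n)$. Grace and Voloch \cite{GV} proved that it does. They used two parabolas to construct a complete cap of size $2(3^{n/2}-1)$ for $n\equiv2\pmod4$, and products give $s(n)=O(3^{n/2})$ in the other dimensions. To our knowledge, $2$ is the smallest leading constant previously obtained. This leaves the problem of finding the asymptotic value of $s(n)$.

We show that the counting bound is asymptotically exact, and that every larger constant occurs as well.

\begin{theorem}\label{thm:main}
For every real $\alpha\ge\sqrt2$, there are complete caps $A_n\subseteq\F_3^n$ with $|A_n|=(\alpha+o(1))3^{n/2}$ as $n\to\infty$. In particular,
\[
s(n)=(\sqrt2+o(1))\,3^{n/2}.
\]
\end{theorem}

For $\alpha=\sqrt2$, the cap $A_n$ has $(1+o(1))3^n$ secants. Thus every point outside $A_n$ lies on a secant, and all but $o(3^n)$ of these points lie on exactly one.

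The proof has two parts. Section~\ref{sec:frames} converts a finite weighted family of affine subspaces, which we call a frame, into complete caps of predictable size. Section~\ref{sec:proof} constructs frames of almost optimal weight. We use several known ingredients: products of caps, elliptic quadrics, the caps of \cite{GV}, and the device of assigning distinct slopes to distinct parts of a set, which comes from concatenation constructions of covering codes \cite{GDT,Davydov}. The argument depends on a secant having only one further point, and we make no claim about larger fields or projective spaces.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the auxiliary constructions that are needed later.

\subsection{Flats and norm maps}

Unless stated otherwise, vector spaces and dimensions are taken over $\F_3$. A \emph{flat} is a nonempty affine subspace $Y$, and $\vec Y$ denotes its direction space. A set is a cap if and only if all its solutions of $a+b+c=0$ have $a=b=c$. A cap $P\subseteq Y$ is a \emph{complete cap of $Y$} if it is maximal in $Y$, or equivalently if
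\[
P+P=Y+Y=-Y.
\]
These notions are invariant under affine isomorphisms. It is immediate that a Cartesian product of complete caps is a complete cap. For example, $\{0,1\}^k$ is a complete cap of $\F_3^k$.

\begin{lemma}\label{lem:graph}
Let $Q:W\to I$ be a homogeneous quadratic map between vector spaces, with $Q(w)\ne0$ for $w\ne0$. Then the graph of $Q$ is a cap. If $Q$ is surjective, the graph is a complete cap of $W\times I$.
\end{lemma}

\begin{proof}
Any two elements of $W$ can be written as $x+w$ and $x-w$, and
\begin{equation}\label{eq:parallelogram}
\bigl(x+w,Q(x+w)\bigr)+\bigl(x-w,Q(x-w)\bigr)=-\bigl(x,Q(x)+Q(w)\bigr).
\end{equation}
The point $(x,Q(x)+Q(w))$ belongs to the graph only when $w=0$. If $Q$ is surjective, every point of $W\times I$ has this form.
\end{proof}

A space of dimension $2h$ may be identified with $\F_{3^{2h}}$. We write $N$ for the resulting \emph{norm map} onto the $h$-dimensional space $\F_{3^h}$. It satisfies both hypotheses of Lemma~\ref{lem:graph}, as does any direct sum of norm maps. Every nonzero value of $N$ has $3^h+1\ge4$ preimages.

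\subsection{Complete caps of the optimal order}

The next lemma is the construction of Grace and Voloch \cite{GV}. We include its short proof.

\begin{lemma}\label{lem:small}
Every flat $Y$ has a complete cap of size at most $4|Y|^{1/2}$.
\end{lemma}

\begin{proof}
Let $F=\F_{3^k}$ with $k$ odd, and put $P=\{(x,\pm x^2):x\in F^\times\}$. Each of the two parabolas is a cap by Lemma~\ref{lem:graph}. A zero-sum triple meeting both would give $x^2+y^2=(x+y)^2$ with $xy\ne0$, which is impossible. So $P$ is a cap.

Let $(a,b)\in F^2$. If $a\ne0$ and $b\ne\pm a^2$, then $(a,b)=(x,x^2)+(y,-y^2)$, where the elements $x,y$ defined by $x+y=a$ and $x-y=b/a$ are nonzero. If $a\ne0$ and $b=\pm a^2$, then $(a,b)\in-P\subseteq P+P$. Finally, the sums $(x,\pm x^2)+(-x,\pm x^2)$ give every point $(0,b)$, since $-1$ is a nonsquare. Thus $P$ is complete.

Taking a product with $\{0,1\}^i$, where $0\le i\le3$, covers all dimensions at least $2$, because $2(2/\sqrt3)^3<4$. Dimensions $0$ and $1$ are trivial.
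\end{proof}

\subsection{Extension of complete caps}

We need two small caps with several secants through each outside point. Let $\Omega_3\subseteq\F_3^3$ be the graph of $N:\F_9\to\F_3$. It has $9$ points, and by Eq.~\eqref{eq:parallelogram} each outside point lies on two secants.

Let $\Omega_4\subseteq\F_3^4$ consist of the $20$ nonzero zeros of an elliptic quadratic form $q$; this is the cap of Pellegrino \cite{Pellegrino}. If three of its points sum to zero, then they are pairwise orthogonal, hence proportional, and hence equal. The origin lies on ten secants. If $q(y)\ne0$, then $y\pm w\in\Omega_4$ whenever $w\in y^\perp$ and $q(w)=-q(y)$. A nondegenerate ternary form over $\F_3$ takes each nonzero value $6$ or $12$ times \cite[Theorem~6.27]{LN}, so $y$ lies on at least three secants.

\begin{lemma}\label{lem:replace}
Let $b\in\{3,4\}$, and let $\theta:Y\to\F_3^b$ be an affine surjection. Suppose that, for at most $b-2$ points $\omega\in\Omega_b$, a complete cap of $\theta^{-1}(\omega)$ is given. Then the union of these caps extends to a complete cap of $Y$ by the addition of at most $9|Y|^{1/2}$ points.
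\end{lemma}

\begin{proof}
Identify $Y$ with $\F_3^b\times W$ so that $\theta$ is the first projection. Let $P_0$ be a complete cap of $W$ from Lemma~\ref{lem:small}, and add $\{\omega\}\times P_0$ for each remaining $\omega\in\Omega_b$. This adds at most $4|\Omega_b|3^{-b/2}|Y|^{1/2}\le9|Y|^{1/2}$ points.

A zero-sum triple in the resulting set lies in one fibre, so the set is a cap. It is complete within each fibre over $\Omega_b$. A point outside $\Omega_b$ lies on at least $b-1$ secants, which meet $\Omega_b$ in disjoint pairs. One of these pairs avoids the prescribed points, and $P_0+P_0=W$. Hence the other fibres are covered too.
\end{proof}

Fix distinct points $\omega_0,\omega_1\in\Omega_4$.

\begin{lemma}\label{lem:extend}
Let $(\theta_1,\ldots,\theta_m):Y\to(\F_3^4)^m$ be an affine surjection, and put
\[
Y_j=\{y\in Y:\ \theta_1(y)=\cdots=\theta_{j-1}(y)=\omega_0,\ \theta_j(y)=\omega_1\}.
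\]
For some of the indices $j$, let $P_j$ be a complete cap of a flat of codimension at least $6$ in $Y_j$. Then $\bigcup_jP_j$ extends to a complete cap of $Y$ by the addition of at most $12|Y|^{1/2}$ points.
\end{lemma}

\begin{proof}
Every integer at least $6$ is a sum of $3$'s and $4$'s. We may therefore pass from the flat of $P_j$ to $Y_j$ through a chain of flats whose dimensions increase by $3$ or $4$. Applying Lemma~\ref{lem:replace} at each step extends $P_j$ to a complete cap of $Y_j$. The number of added points is at most
\[
9|Y_j|^{1/2}\sum_{i\ge0}3^{-3i/2}\le12\cdot9^{-j}|Y|^{1/2}.
\]

Let $Y^{(j)}$ be the flat on which $\theta_1=\cdots=\theta_j=\omega_0$, with $Y^{(0)}=Y$. Inside $Y^{(j-1)}$, the fibres of $\theta_j$ over $\omega_0$ and $\omega_1$ are $Y^{(j)}$ and $Y_j$. For $j=m,m-1,\ldots,1$, use Lemma~\ref{lem:replace} with $b=4$ to extend the caps already constructed in these fibres to a complete cap of $Y^{(j-1)}$. Altogether, the number of added points is at most
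\[
\Bigl(12\sum_{j\ge1}9^{-j}+9\sum_{j\ge0}9^{-j}\Bigr)|Y|^{1/2}<12|Y|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Subspaces with prescribed sums}

The following lemma realizes prescribed pairwise sums by subspaces of about half the ambient dimension. It also reserves a separate common subspace for each pair.

\begin{lemma}\label{lem:linear}
Fix subspaces $B_1,\ldots,B_m$ of a vector space, and integers $b\ge0$ and $r\ge1$. The following holds for all sufficiently large $s$. Let $a_1,\ldots,a_m$ be integers with $|2a_i-s|\le r$, and let $\cE$ be a set of two-element subsets of $\{1,\ldots,m\}$ such that
\[
a_i+a_j\ge s+\dim(B_i+B_j)+b\qquad(\{i,j\}\in\cE).
\]
Then there are subspaces $X_i\le B_i\times\F_3^s$ of dimension $a_i$, and $b$-dimensional subspaces $K_{ij}=K_{ji}\le X_i\cap X_j$ for $\{i,j\}\in\cE$, such that
\begin{enumerate}[(i)]
\item $X_i+X_j=(B_i+B_j)\times\F_3^s$ for every $\{i,j\}\in\cE$;
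\item for each $i$, the sum of the subspaces $K_{ij}$ is direct.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\F_3^s$ with the polynomials in $\F_3[\xi]$ of degree less than $s$. The number of monic irreducible polynomials of degree $d$ in a fixed invertible residue class tends to infinity with $d$ \cite[Theorem~4.8]{Rosen}. For large $s$, we can thus choose distinct monic irreducible polynomials $f_1,\ldots,f_m$ with
\[
\deg f_i=s-a_i,\qquad f_i\equiv1+\xi^{ir}\pmod{\xi^{(m+1)r}}.
\]
Let $M_i\le\F_3^s$ consist of the multiples of $f_i$, so that $\dim M_i=a_i$. For $\{i,j\}\in\cE$, the intersection
\[
M_{ij}=M_i\cap M_j=\{hf_if_j:\deg h<a_i+a_j-s\}
\]
has dimension $a_i+a_j-s\le r$. Consequently $M_i+M_j=\F_3^s$.

For fixed $i$, the sum of the $M_{ij}$ is direct. Indeed, a relation gives $\sum_jh_jf_j=0$ with $\deg h_j<r$. Reduction modulo $\xi^{(m+1)r}$ gives $\sum_jh_j+\sum_j\xi^{jr}h_j=0$, and comparison of coefficients shows that every $h_j$ vanishes. We may therefore prescribe a linear map $\varphi_i:M_i\to B_i$ independently on each $M_{ij}$.

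For $\{i,j\}\in\cE$ with $i<j$, choose a basis $v_1,\ldots,v_e$ of $B_i+B_j$ and write $v_\mu=v_\mu'-v_\mu''$, with $v_\mu'\in B_i$ and $v_\mu''\in B_j$. Choose a basis of $M_{ij}$. For $\mu\le e$, let $\varphi_i$ and $\varphi_j$ send its $\mu$-th vector to $v_\mu'$ and $v_\mu''$, respectively. Let both maps vanish on the remaining basis vectors, of which there are at least $b$. Put
\[
X_i=\{(\varphi_i(f),f):f\in M_i\}.
\]
Then $X_i+X_j$ contains every $(v_\mu,0)$ and projects onto $\F_3^s$, which proves (i). Taking for $K_{ij}$ the span of $b$ of the remaining basis vectors, with first coordinate zero, gives (ii).
\end{proof}

\section{Construction of complete caps via frames}\label{sec:frames}

In this section, we reduce the problem to one about flats in a space of fixed dimension. Let $D_1,\ldots,D_m$ be flats in a vector space $V_0$, and let $c_1,\ldots,c_m$ be integers that are congruent modulo $4$. A pair $\{i,j\}$ with $i\ne j$ is \emph{admissible} if
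\[
\codim(D_i+D_j)\ge\frac{c_i+c_j}{2}.
\]

\begin{definition}\label{def:frame}
The family $\cD=(D_i,c_i)_{i=1}^m$ is a \emph{frame} if the following conditions hold.
\begin{enumerate}[label=(F\arabic*)]
\item If $0\in D_i+D_j+D_k$, then $i=j=k$.
\item Every point of $V_0$ belongs to some $D_i+D_j$ for which either $i=j$ or $\{i,j\}$ is admissible.
\end{enumerate}
We put
\[
w(\cD)=\sum_{i=1}^m3^{-c_i/2},\qquad v(\cD)=\sum_{i=1}^m3^{-(\codim D_i)/2}.
\]
\end{definition}

The flats of a frame are pairwise disjoint by (F1), since $x+x+x=0$ for every $x$.

\begin{theorem}\label{thm:transfer}
Let $\cD$ be a frame. For all sufficiently large $n\equiv c_1\pmod4$, there is a complete cap $A\subseteq\F_3^n$ with
\[
w(\cD)\le\frac{|A|}{3^{n/2}}\le w(\cD)+13\,v(\cD).
\]
\end{theorem}

\subsection{Caps with large pairwise sums}

The main step is to find caps of sizes $3^{(n-c_i)/2}$ whose admissible sums miss only a small flat. Conditions (F1) and (F2) are not needed for this.

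\begin{proposition}\label{prop:curved}
Fix $(D_i,c_i)_{i=1}^m$ as above and an integer $\kappa\ge1$ with $9^\kappa\ge m$. Let $n\equiv c_1\pmod4$ be sufficiently large, and put
\[
V=V_0\times\F_3^{\,n-\dim V_0},\qquad \widetilde D_i=D_i\times\F_3^{\,n-\dim V_0}.
\]
Then there are sets $P_i\subseteq\widetilde D_i$ with the following properties.
\begin{enumerate}[(i)]
\item $P_i$ has size $3^{(n-c_i)/2}$ and is a complete cap of a flat of codimension at least $6$ in $\widetilde D_i$.
\item For each admissible pair, there is a flat $H_{ij}\subseteq\widetilde D_i+\widetilde D_j$, of codimension at least $\kappa$ in $V$, such that
\[
(\widetilde D_i+\widetilde D_j)\setminus H_{ij}\subseteq P_i+P_j.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cE$ be the set of admissible pairs. Put $F=\F_{3^\kappa}$ and $E=\F_{3^{2\kappa}}$. For $u\in E$, write $\bar u=u^{3^\kappa}$, so that $N(u)=u\bar u$ and $\Tr(u)=u+\bar u$.

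\smallskip\noindent\emph{Step 1: coordinates.}
Define even integers by
\[
t_1=2\lceil n/14\rceil,\qquad t_{k+1}=\max\{2\kappa,\,2\lceil t_k/4\rceil\},
\]
stopping at the first index $\ell$ with $t_\ell=2\kappa$. Then $t_{k+1}\ge t_k/2$, and $\tau=t_1+\cdots+t_\ell=2n/7+O(\log n)$. Let $T_k$ be the field of order $3^{t_k}$, with $T_\ell=E$. In each $T_k$, choose distinct elements $\gamma_{1k},\ldots,\gamma_{mk}$. Write
\[
V=(V_0\times\F_3^s)\times F\times T_1^2\times\cdots\times T_\ell^2\times F,
\qquad s=n-\dim V_0-2\kappa-2\tau.
\]

The integers $a_i=(n-c_i)/2-\tau$ are even, and $a_i=3n/14+O(\log n)$. Moreover $2a_i-s$ does not depend on $n$, and every admissible pair satisfies
\[
a_i+a_j\ge n-\codim(D_i+D_j)-2\tau=s+\dim(D_i+D_j)+2\kappa.
\]
Apply Lemma~\ref{lem:linear} with $B_i=\vec D_i$ and $b=2\kappa$. For each $\{i,j\}\in\cE$, fix one identification of $K_{ij}$ with $E$. Choose decompositions
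\[
X_i=X_i^0\oplus\bigoplus_{j:\{i,j\}\in\cE}K_{ij},
\]
and denote the components of $x\in X_i$ by $x^0\in X_i^0$ and $u_{ij}(x)\in E$. The dimension of $X_i^0$ is even.

\smallskip\noindent\emph{Step 2: definition of $P_i$.}
For $x\in X_i$, define $\nu_i(x)\in F^{\cE}$ as follows. Its entry at $\{i,j\}$ is $N(u_{ij}(x))$ if $i<j$ and $-N(u_{ij}(x))$ if $i>j$. Its entries at pairs not containing $i$ are zero. Let $\Sigma:F^{\cE}\to F$ be the sum of the entries, and put
\[
\lambda_i(x)=\sum_{j>i,\ \{i,j\}\in\cE}\Tr\bigl(u_{ij}(x)\bigr).
\]

Since $1/7>3/28$, for large $n$ we may identify the vector space $T_1$ with $F^{\cE}\oplus T'$, where $\dim T'\ge a_i/2$ for all $i$. By means of linear embeddings, regard the norm on $X_i^0$ as taking values in $T'$, and the norm on $T_{k-1}$ as taking values in $T_k$. Let $P_i$ consist of the points with coordinates
\begin{equation}\label{eq:piece}
\begin{aligned}
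&(d_i,0)+x &&\in V_0\times\F_3^s,\\
&\Sigma\nu_i(x) &&\in F,\\
&\bigl(z_1,\ \gamma_{i1}z_1+\nu_i(x)+N(x^0)\bigr) &&\in T_1^2,\\
&\bigl(z_k,\ \gamma_{ik}z_k+N(z_{k-1})\bigr) &&\in T_k^2\qquad(2\le k\le\ell),\\
&\lambda_i(x)+N(z_\ell) &&\in F,
\end{aligned}
\end{equation}
where $d_i\in D_i$ is fixed, while $x\in X_i$ and $z_k\in T_k$ vary freely.

The parameter space has dimension $a_i+\tau=(n-c_i)/2$. On this space, let $Q_i$ be the direct sum of the norms of $x^0$, of the $u_{ij}(x)$, and of the $z_k$. The coordinates in Eq.~\eqref{eq:piece} are affine functions of the parameters and these norm values. Even when the norm values are treated as independent variables, this affine map is injective: we first read off $x$ and the $z_k$, and then obtain all norm values from the last three rows.

Thus $P_i$ is an injective affine image of the graph of $Q_i$. By Lemma~\ref{lem:graph}, it is a complete cap of a flat of dimension $3(n-c_i)/4$ in $\widetilde D_i$. This proves (i) for large $n$.

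\smallskip\noindent\emph{Step 3: pairwise sums.}
Fix $\{i,j\}\in\cE$ with $i<j$. Choose a linear right inverse of the addition map $X_i\times X_j\to X_i+X_j$ that sends each $e\in K_{ij}$ to $(e,0)$. By Lemma~\ref{lem:linear}(i), this gives affine maps $y\mapsto x_y\in X_i$ and $y\mapsto x_y'\in X_j$ with
\[
y=(d_i+d_j,0)+x_y+x_y'\qquad\bigl(y\in(D_i+D_j)\times\F_3^s\bigr).
\]
The affine map $\sigma(y)=u_{ij}(x_y)+u_{ji}(x_y')$ is onto $E$, because $\sigma(y+e)=\sigma(y)+e$ for $e\in K_{ij}$. Let $H_{ij}$ consist of the points of $\widetilde D_i+\widetilde D_j$ whose first coordinate $y$ satisfies $\sigma(y)\in F$. It is a flat of codimension $\kappa$ in $\widetilde D_i+\widetilde D_j$.

Consider a target point in $(\widetilde D_i+\widetilde D_j)\setminus H_{ij}$, and write $\sigma=\sigma(y)$. We seek parameters $(x,z_1,\ldots,z_\ell)$ for $P_i$ and $(x',z_1',\ldots,z_\ell')$ for $P_j$ whose points sum to the target. Take $x=x_y+e$ and $x'=x_y'-e$, with $e\in K_{ij}$. This matches the first coordinate. The component $u=u_{ij}(x)$ ranges freely over $E$, we have $u_{ji}(x')=\sigma-u$, and all other components of $x$ and $x'$ are fixed. Put
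\[
\Delta=N(u)-N(\sigma-u)=\Tr(\bar\sigma u)-N(\sigma),\qquad \Theta=\Tr(u).
\]
Since $\sigma\notin F$, the elements $1$ and $\bar\sigma$ form an $F$-basis of $E$. The trace form is nondegenerate, so $u\mapsto(\Delta,\Theta)$ is a bijection from $E$ to $F^2$. We may therefore choose $\Delta$ and $\Theta$ independently.

The vector $\nu_i(x)+\nu_j(x')$ has entry $\Delta$ at $\{i,j\}$, and its other entries are fixed. Choose $\Delta$ to match the second coordinate of the target. This determines the whole vector $\nu_i(x)+\nu_j(x')$.

For $k=1,\ldots,\ell$ in turn, the coordinate in $T_k^2$ now prescribes
\[
z_k+z_k'\qquad\text{and}\qquad\gamma_{ik}z_k+\gamma_{jk}z_k'
\]
in terms of quantities already determined. As $\gamma_{ik}\ne\gamma_{jk}$, these equations have a solution. None of them involves $\Theta$. Finally, $\lambda_i(x)+\lambda_j(x')$ equals $\Theta$ plus a fixed element, so we can choose $\Theta$ to match the last coordinate. This proves (ii).
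\end{proof}

\subsection{Covering the exceptional flats}

The flats $H_{ij}$ can be made as sparse as we wish, so a crude method of covering them suffices.

\begin{lemma}\label{lem:patch}
Let $Y,Y'$ be flats of codimension at most $k$ in a vector space $V$. Let $H\subseteq Y+Y'$ be a flat of codimension at least $9^k+2k+6$ in $V$. Then there are complete caps $P,P'$ of flats of codimension at least $6$ in $Y,Y'$, respectively, such that
\[
H\subseteq P+P',\qquad |P|,|P'|\le2^{9^k+1}|H|^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $U=\vec H\cap\vec Y\cap\vec{Y'}$. The flat $H$ is a union of $r\le9^k$ cosets $a_\mu+b_\mu+U$, with $a_\mu\in Y$ and $b_\mu\in Y'$. We are free to replace $(a_\mu,b_\mu)$ by $(a_\mu+e,b_\mu-e)$, where $e\in\vec Y\cap\vec{Y'}$. There are at least $3^{r+6}$ choices for $e$ modulo $U$.

Make these choices successively so that $a_1,\ldots,a_r$ are affinely independent modulo $U$, and likewise $b_1,\ldots,b_r$. This is possible because at most $2\cdot3^r$ choices are excluded at each step. Let $P_0$ be a complete cap of $U$ from Lemma~\ref{lem:small}, and put
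\[
P=\Bigl\{a_1+\sum_{\mu=2}^r\delta_\mu(a_\mu-a_1):\ \delta_\mu\in\{0,1\}\Bigr\}+P_0.
\]
Define $P'$ similarly from the $b_\mu$. Each set is an affine copy of $\{0,1\}^{r-1}\times P_0$, and hence is a complete cap of a flat of dimension $\dim U+r-1$. The bounds on codimension and size follow. Since $P_0+P_0=U$, the sum $P+P'$ contains each $a_\mu+b_\mu+U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $G=(\F_3^4)^{m\times m}$, with coordinate maps $\theta_{ij}:G\to\F_3^4$. Write $\F_3^n=V_0\times G\times V_1$, and put
\[
Y_i=D_i\times G\times V_1,\qquad
Y_{ij}=\{y\in Y_i:\ \theta_{i1}(y)=\cdots=\theta_{i,j-1}(y)=\omega_0,\ \theta_{ij}(y)=\omega_1\}.
\]
All these flats have codimension at most $k=\dim V_0+4m$. Different first indices constrain different coordinates of $G$, so
\begin{equation}\label{eq:subflats}
Y_{ij}+Y_{i'j'}=Y_i+Y_{i'}\qquad(i\ne i').
\end{equation}
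Fix $\kappa\ge9^k+2k+6$ so large that $9^\kappa\ge m$ and $m^22^{9^k+1}3^{-\kappa/2}\le v(\cD)$.

Apply Proposition~\ref{prop:curved} to the images of $Y_{11},\ldots,Y_{mm}$ in the fixed space $V_0\times G$. By Eq.~\eqref{eq:subflats}, the admissible pairs are those of $\cD$. We obtain caps $P_i\subseteq Y_{ii}$ and exceptional flats $H_{ij}$. For each admissible pair, Lemma~\ref{lem:patch} gives caps $P_{ij}\subseteq Y_{ij}$ and $P_{ji}\subseteq Y_{ji}$ with $H_{ij}\subseteq P_{ij}+P_{ji}$. These additional caps have total size at most $v(\cD)3^{n/2}$.

By Lemma~\ref{lem:extend}, the set $P_i\cup\bigcup_jP_{ij}$ extends to a complete cap $A_i$ of $Y_i$ with at most $12|Y_i|^{1/2}$ further points. Put $A=\bigcup_iA_i$. The $Y_i$ are disjoint and $\sum_i|Y_i|^{1/2}=v(\cD)3^{n/2}$, which gives both bounds on $|A|$.

By (F1), a zero-sum triple in $A$ lies in a single $A_i$, so $A$ is a cap. We have $A_i+A_i=Y_i+Y_i$ by completeness, and $A_i+A_j=Y_i+Y_j$ for every admissible pair by construction. Condition (F2) now gives $A+A=\F_3^n$.
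\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In view of Theorem~\ref{thm:transfer}, it is enough to construct suitable frames in each residue class modulo $4$.

\begin{theorem}\label{thm:frames}
Let $\alpha>\sqrt2$, $\varepsilon>0$, and $\rho\in\{0,1,2,3\}$. There is a frame $\cD$ with all $c_i\equiv\rho\pmod4$ such that $|w(\cD)-\alpha|<\varepsilon$ and $v(\cD)<\varepsilon$.
\end{theorem}

Let $r$ be a large integer, and choose $a\in\{8r,8r+1,8r+2,8r+3\}$ with $a+2r\equiv\rho\pmod4$. Put
\[
\Lambda=\F_3^a,\qquad M=3^a,\qquad L=3^{2r}.
\]
For $S\subseteq\Lambda$, write $\pm S=S\cup(-S)$.

\begin{lemma}\label{lem:labels}
For all sufficiently large $r$, there is a set $S\subseteq\Lambda$ such that
\begin{enumerate}[(i)]
\item $S\cap(-S)=\emptyset$ and $|S|=(\alpha+o(1))\sqrt{LM}$ as $r\to\infty$;
\item every nonzero $y\in\Lambda$ is the sum of at least $L+1$ pairwise disjoint two-element sets $\{g,g'\}\subseteq S$ with $g-g'\notin\pm S$.
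\end{enumerate}
\end{lemma}

\begin{proof}
Include each element of $\Lambda$ independently in a set $R$ with probability $p=\alpha\sqrt{L/M}=o(1)$, and put $S=\{g\in R:-g\notin R\}$. Then $|S|$ is binomial with $(M-1)/2$ trials and success probability $2p(1-p)$. Thus (i) holds with probability tending to one.

Fix $y\ne0$. The complement of $\langle y\rangle$ is partitioned into $(M-3)/6$ blocks of the form $\{g,-g\}+\langle y\rangle$. Each block contains three pairs with sum $y$. If $\{g,g'\}$ is one of them, the other four elements of the block are $-g$, $-g'$, and $\pm(g-g')$. Hence a block whose intersection with $R$ is exactly one of these pairs supplies a pair as in (ii).

The number of such blocks is binomial with mean
\[
\frac{M-3}{6}\cdot3p^2(1-p)^4=\Bigl(\frac{\alpha^2}{2}+o(1)\Bigr)L.
\]
Since $\alpha^2>2$, Chernoff's inequality bounds the probability that this number is at most $L$ by $e^{-\delta L}$, for some $\delta=\delta(\alpha)>0$. A union bound over the $M\le27L^4$ choices of $y$ finishes the proof.
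\end{proof}

Fix such a set $S$, and put $\Lambda_0=\Lambda\setminus(\pm S\cup\{0\})$. For each $y\in\Lambda_0$, select exactly $L+1$ pairs from Lemma~\ref{lem:labels}(ii). We next add coordinates that separate these $L+1$ representations and remove the zero-sum triples of $\pm S$.

\begin{lemma}\label{lem:separate}
There are a vector space $Z$ and flats $B_g\subseteq Z$, for $g\in\pm S$, such that $B_{-g}=-B_g$ and the following hold.
\begin{enumerate}[(i)]
\item If $g_1,g_2,g_3\in\pm S$ are distinct and sum to zero, then $0\notin B_{g_1}+B_{g_2}+B_{g_3}$.
\item For each $y\in\Lambda_0$, the flats $B_g+B_{g'}$ belonging to its selected pairs have codimension $2r$ and cover $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $Z$ as a direct product. Each $B_g$ is a product of flats in the factors, and contains a whole factor unless a restriction is specified. Every restriction on $B_g$ is accompanied by its negative on $B_{-g}$.

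For each zero-sum set $\{g_1,g_2,g_3\}\subseteq\pm S$ of size three, taken up to overall sign, introduce a factor $\F_3$. Require this coordinate to equal $1$ on $B_{g_1}$ and $0$ on $B_{g_2}$ and $B_{g_3}$. Since $0\notin\pm S$, no two of the three elements are opposite, so the restrictions are consistent. They give (i).

For each $y\in\Lambda_0$, introduce a factor $Z_y=\F_L^2$. Assign its $L+1$ one-dimensional $\F_L$-subspaces bijectively to the pairs selected for $y$. In this factor, restrict both $B_g$ and $B_{g'}$ to the subspace assigned to $\{g,g'\}$.

Let $\{g,g'\}$ be selected for $y$. Neither $g+g'$ nor $g-g'$ belongs to $\pm S$, so no factor of the first kind is restricted on both $B_g$ and $B_{g'}$. In a factor $Z_{y'}$ with $y'\ne y$, either one of these flats is unrestricted, or they are restricted to distinct one-dimensional $\F_L$-subspaces. Thus $B_g+B_{g'}$ is unrestricted in every factor except $Z_y$, where it equals the assigned subspace. These subspaces cover $Z_y$, which proves (ii).
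\end{proof}

Let $h\ge4r$ be a sufficiently large even integer, and put $s=2h-\dim Z$ and $U=Z\times\F_3^s$. Apply Lemma~\ref{lem:linear} to the spaces $\vec B_g$, for $g\in S$, together with two copies of $Z$. Take $b=0$, all prescribed dimensions equal to $h$, and all pairs in $\cE$. We obtain $h$-dimensional subspaces $X_g\le\vec B_g\times\F_3^s$ and $X',X''\le U$ satisfying
\begin{equation}\label{eq:sums}
X_g+X_{g'}=(\vec B_g+\vec B_{g'})\times\F_3^s\qquad(g,g'\in S,\ g\ne g')
\end{equation}
and, since $\dim U=2h$,
\begin{equation}\label{eq:complements}
U=X'\oplus X''=X'\oplus X_g=X''\oplus X_g.
\end{equation}
Choose $b_g\in B_g\times\{0\}$ for $g\in S$, and set $b_{-g}=-b_g$ and $X_{-g}=X_g$.

Let $T=\F_{3^{h/2}}$, and fix norm maps from $X'$ and $X''$ onto $T$. In $V_0=\Lambda\times U\times T\times T$, define
\[
\begin{aligned}
D_g&=\{g\}\times(b_g+X_g)\times T\times T &&(g\in\pm S),\\
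D_x'&=\{0\}\times\{x\}\times\{N(x)\}\times T &&(x\in X'\setminus\{0\}),\\
D_x''&=\{0\}\times\{x\}\times T\times\{N(x)\} &&(x\in X''\setminus\{0\}).
\end{aligned}
\]
Assign to these flats the integers
\begin{equation}\label{eq:weights}
\begin{cases}
a+2r,&\text{for }D_g\text{ with }g\in S,\\
a+6r,&\text{for }D_g\text{ with }g\in-S,\\
a+2h-6r,&\text{for }D_x'\text{ and }D_x''.
\end{cases}
\end{equation}
As $h$ is even, all three are congruent to $\rho$ modulo $4$. Denote the resulting family by $\cD$.

\begin{proposition}\label{prop:is-frame}
The family $\cD$ is a frame.
\end{proposition}

\begin{proof}
To verify (F1), suppose that points chosen from three of the flats sum to zero, and consider their $\Lambda$-coordinates.

If none is zero, they are either all equal or all distinct. In the first case the three flats coincide, and the second case is excluded by Lemma~\ref{lem:separate}(i). If exactly one is zero, the other two flats are $D_g$ and $D_{-g}$. The $U$-coordinates then give a nonzero element of $X'$ or $X''$ lying in $X_g$, contrary to Eq.~\eqref{eq:complements}. It is impossible for exactly two to be zero.

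Suppose that all three are zero. If both types $D'$ and $D''$ occur, one type occurs exactly once, and its $U$-coordinate is a nonzero element of $X'\cap X''$. This is again impossible. The three flats therefore have the same type, and they coincide because the graph of $N$ is a cap.

To verify (F2), take $(y,u,t,t')\in V_0$.

\smallskip\noindent\emph{Case 1: $y\in\Lambda_0$.}
By Lemma~\ref{lem:separate}(ii) and Eq.~\eqref{eq:sums}, the point lies in $D_g+D_{g'}$ for a pair selected for $y$. This sum has codimension $a+2r$, so the pair is admissible.

\smallskip\noindent\emph{Case 2: $y\in\pm S$.}
By Eq.~\eqref{eq:complements}, there is $x\in X'$ with $u\in b_y+X_y+x$. If $x=0$, the point belongs to $D_y=D_{-y}+D_{-y}$. Otherwise it belongs to $D_y+D_x'$. This sum has codimension $a+h$, and the pair is admissible by Eq.~\eqref{eq:weights}.

\smallskip\noindent\emph{Case 3: $y=0$ and $u=0$.}
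For any $g\in S$, the point lies in $D_g+D_{-g}$. The codimension of this sum is $a+h\ge a+4r$, so the pair is admissible.

\smallskip\noindent\emph{Case 4: $y=0$ and $u\ne0$.}
Any two distinct flats with $\Lambda$-coordinate zero form an admissible pair, since their sum has codimension at least $a+2h$. Write $u=x'+x''$, with $x'\in X'$ and $x''\in X''$. If both terms are nonzero, the point lies in $D_{x'}'+D_{x''}''$.

By symmetry, it remains to treat $u\in X'\setminus\{0\}$. Choose $e\in X'$ with $N(e)=-t-N(u)$ and $e\ne\pm u$. We may take $e=0$ if the required norm is zero, and otherwise the norm has at least four preimages. The elements $-u+e$ and $-u-e$ are nonzero, and Eq.~\eqref{eq:parallelogram} shows that the point lies in $D_{-u+e}'+D_{-u-e}'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
By Eq.~\eqref{eq:weights},
\[
w(\cD)=\frac{|S|}{\sqrt{LM}}\bigl(1+3^{-2r}\bigr)+2(3^h-1)\,3^{3r-h-a/2}.
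\]
The last term is at most $2\cdot3^{-r}$, because $a\ge8r$. By Lemma~\ref{lem:labels}(i), we may fix $r$ so large that $|w(\cD)-\alpha|<\varepsilon$ for every permitted $h$.

The flats $D_g$ have codimension $a+h$, while $D_x'$ and $D_x''$ have codimension $a+5h/2$. Hence
\[
v(\cD)\le2|S|\,3^{-(a+h)/2}+2\cdot3^{-a/2-h/4}.
\]
With $r$ and $S$ fixed, this is less than $\varepsilon$ for large $h$.
\end{proof}

It remains to combine the two parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\ge\sqrt2$ and $\varepsilon>0$. For each of the four residue classes, apply Theorem~\ref{thm:frames} with $\alpha+\varepsilon$ in place of $\alpha$. Theorem~\ref{thm:transfer} then shows that, for every sufficiently large $n$, some complete cap $A\subseteq\F_3^n$ satisfies
\[
\alpha\le\frac{|A|}{3^{n/2}}\le\alpha+15\varepsilon.
\]
For each $n$, let $A_n$ be a complete cap whose size is closest to $\alpha3^{n/2}$. Since $\varepsilon$ was arbitrary, $|A_n|/3^{n/2}\to\alpha$. The case $\alpha=\sqrt2$, together with Eq.~\eqref{eq:counting}, gives $s(n)=(\sqrt2+o(1))3^{n/2}$.
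\end{proof}

\end{document}
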